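\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}

\title[The quaternionic Calabi conjecture on fibrations]{The quaternionic Calabi conjecture on iterated hyperk\"ahler fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the quaternionic Monge-Amp\`ere equation, for arbitrary smooth data, on every compact HKT manifold that is an iterated hypercomplex fibration with hyperk\"ahler fibres over a product of locally conformally hyperk\"ahler manifolds. The fibrations need not be principal or isotrivial, and nothing is assumed on their monodromy or on the holonomy of the Obata connection. The main step is a rigidity theorem: the HKT condition forces the Obata connection of the vertical bundle to be, on a finite cover, an iterated extension of metric connections.
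\end{abstract}

\maketitle

\section{Introduction}

The Calabi problem has a quaternionic counterpart, posed by Alesker and Verbitsky in \cite{AV}. In this paper we solve it on manifolds built by successive fibrations.

A \emph{hypercomplex manifold} is a manifold $M$ of dimension $4n$ carrying complex structures $I,J,K$ with $IJ=-JI=K$. A metric $g$ that is Hermitian for all three is \emph{hyperhermitian}, and
\[
\Omega=g(J\cdot,\cdot)+i\,g(K\cdot,\cdot)
\]
is then a $(2,0)$-form for $I$. The metric is \emph{HKT} when $\partial\Omega=0$. Given $F\in C^\infty(M)$ on a compact HKT manifold, the \emph{quaternionic Monge-Amp\`ere equation} asks for $\phi\in C^\infty(M)$ and $b\in\R$ such that
\begin{equation}\label{MA}
(\Omega+\partial\partial_J\phi)^n=\mathrm e^{F+b}\,\Omega^n,\qquad \Omega+\partial\partial_J\phi>0,\qquad \sup_M\phi=0,
\end{equation}
where $\partial_J=J^{-1}\bar\partial J$. If $(M,I)$ has a holomorphic volume form $\Theta$, then $b=0$ exactly when $\int_M(\mathrm e^F-1)\,\Omega^n\wedge\bar\Theta=0$. The Alesker-Verbitsky conjecture states that \eqref{MA} is solvable whenever $\Theta$ exists.

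Solutions are unique and satisfy a $C^0$-estimate \cite{AV,AS,Sr}; the difficulty is the second order estimate. It was proved by Alesker on flat hyperk\"ahler manifolds \cite{Al}, by Dinew and Sroka on all hyperk\"ahler manifolds \cite{DS}, and recently by Gentili and Vezzoni on locally conformally hyperk\"ahler (LCHK) manifolds \cite{GV3}. Continuous solutions on locally flat HKT manifolds with trivial canonical bundle were found by Gentili, Trusiani and Vezzoni \cite{GTV}.

Our starting point is \cite{GV1}, where Gentili and Vezzoni view the $8$-dimensional nilmanifolds with an Abelian hypercomplex structure as torus fibrations and solve \eqref{MA} for $T^3$-invariant data; see also \cite{GV2} for basic data on foliated manifolds. We drop the invariance of the data and allow much more general fibrations.

By a \emph{hypercomplex fibration} we mean a submersion with connected fibres between compact connected hypercomplex manifolds whose differential commutes with $I,J,K$. We call a hypercomplex manifold hyperk\"ahler, or LCHK, if it admits a compatible metric of that kind.

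\begin{teor}\label{main}
Let $M=M_k\to M_{k-1}\to\dots\to M_0$ be hypercomplex fibrations with hyperk\"ahler fibres, where $M_0$ is a point or a product of compact LCHK manifolds. Let $\Omega$ be an HKT form on $M$. Then \eqref{MA} can be solved for every $F\in C^\infty(M)$.

If $M_0$ is a point, then $(M,I)$ has trivial canonical bundle, the Alesker-Verbitsky conjecture holds on $M$, and there is a balanced HKT form $\Omega+\partial\partial_J\phi$.
\end{teor}

The theorem contains the existence results of \cite{Al,DS,GV1} and \cite[Theorem 1.1]{GV3}. It applies to nilmanifolds with an Abelian hypercomplex structure of any dimension and step, so it also settles the cases left open in \cite[Section 7]{GV1}. It does not prove the conjecture in full, since a compact HKT manifold with trivial canonical bundle is not known to have any such fibration structure.

Theorem \ref{main} rests on a rigidity result. A \emph{unitary flag} of a quaternionic bundle with connection is a filtration by parallel quaternionic subbundles whose successive quotients carry parallel hyperhermitian metrics.

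\begin{teor}\label{rigid}
Let $\pi\colon M\to B$ be a hypercomplex fibration with hyperk\"ahler fibres, and assume that $M$ admits an HKT metric. Then:
\begin{enumerate}
\item[(i)] $B$ admits an HKT metric;
\item[(ii)] if $\pi_1(B)$ is virtually nilpotent, so is $\pi_1(M)$, and on a finite cover of $M$ the bundle $\ker d\pi$ has a unitary flag for the Obata connection.
\end{enumerate}
\end{teor}

The HKT assumption cannot be removed from (ii), and the monodromy can be infinite; see section \ref{further}.

After the preliminaries of section \ref{pre}, we treat fibres with finite fundamental group in section \ref{finite} and torus fibres in section \ref{tori}. In section \ref{Laplacian} we use unitary flags to bound the Laplacian of a solution. Section \ref{proof} completes both proofs.

\section{Preliminaries}\label{pre}

Throughout, $\sum_L$ denotes a sum over $L\in\{1,I,J,K\}$, types refer to $I$, and tensors are extended complex-linearly. The \emph{Obata connection} $\nabla$ is the unique torsion-free connection preserving $I,J,K$. These two properties give
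\[
2\nabla_XY=[X,Y]+I[IX,Y]-J[X,JY]+K[IX,JY]
\]
(see \cite{So}), and show that $\nabla^{0,1}=\bar\partial$ on $T^{1,0}M$. By the formula, a hypercomplex fibration $\pi\colon M\to B$ is affine. Hence $V=\ker d\pi$ is parallel, $TM/V$ is $\pi^*TB$ with the pulled-back Obata connection, and $\nabla$ restricts to the Obata connection of each fibre.

For a symmetric form $S$ invariant under $I,J,K$, put $\Omega_S=S(J\cdot,\cdot)+iS(K\cdot,\cdot)$. The complexification of $S\mapsto\Omega_S$ is an isomorphism onto the $(2,0)$-forms, and it commutes with every connection preserving $I,J,K$. So, for real $S$ on any quaternionic bundle with such a connection,
\begin{equation}\label{par}
\text{$S$ is parallel if all $(1,0)$-derivatives, or all $(0,1)$-derivatives, of $\Omega_S$ vanish.}
\end{equation}

For a real vector $X$ and a hyperhermitian metric $G$ with orthonormal basis $\{e_a\}$ we set
\[
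\Box_X=\sum_L\nabla^2_{LX,LX},\qquad \Delta_G=\sum_{a=1}^{4n}\nabla^2_{e_a,e_a}=\frac14\sum_{a=1}^{4n}\Box_{e_a}.
\]
The form $\partial\partial_J\phi$ corresponds to the quaternionic Hessian of $\phi$. In other words, the metric $g_\phi$ of $\Omega+\partial\partial_J\phi$ is
\begin{equation}\label{hess}
g_\phi(X,X)=g(X,X)+c\,\Box_X\phi
\end{equation}
for a universal real constant $c\ne0$.

We shall use three known results. The first combines the $C^0$-estimate \cite{AS,Sr} with the higher order estimates and the continuity method; see \cite[Sections 1 and 3]{GV3} and the references there.

\begin{teor}\label{red}
Let $(M,g)$ be a compact HKT manifold. For a solution of \eqref{MA}, both $\|\phi\|_{C^0}$ and $|b|$ are bounded in terms of $M,g$ and $\|F\|_{C^0}$. If $\tr_gg_\phi$ is uniformly bounded for the solutions with data $tF$, $t\in[0,1]$, then \eqref{MA} is solvable.
\end{teor}

\begin{teor}[{\cite[Theorem 11.6]{V1}}]\label{cone}
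A compact LCHK manifold that is not hyperk\"ahler is the quotient of a hyperk\"ahler cone $(Y\times\R_{>0},\,\hat g=d\rho^2+\rho^2g_Y)$, with $Y$ compact $3$-Sasakian, by the cyclic group generated by a dilation composed with an automorphism of $Y$.
\end{teor}

\begin{teor}[\cite{Be}]\label{BB}
A compact hyperk\"ahler manifold has a finite cover that is a product of a flat torus and of simply connected irreducible hyperk\"ahler manifolds. Each irreducible factor has $h^{2,0}=1$, and its second cohomology has a canonical, deformation invariant, non-degenerate quadratic form $q$ such that $(H^{2,0})^\perp=H^{2,0}\oplus H^{1,1}$ and $q(\sigma,\bar\sigma)>0$ for $0\neq\sigma\in H^{2,0}$.
\end{teor}

A compact $3$-Sasakian manifold has positive Ricci curvature, hence finite fundamental group. So the fundamental group of a compact LCHK manifold is virtually Abelian.

\section{Fibres with finite fundamental group}\label{finite}

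We first separate the flat factor of the fibres from the rest.

\begin{lem}\label{split}
Let $\pi\colon M\to B$ be a hypercomplex fibration with hyperk\"ahler fibres. After passing to finite covers of $M$ and $B$, the map $\pi$ is a composition of hypercomplex fibrations $M\to A\to B$, where the fibres of the first are hyperk\"ahler with finite fundamental group and those of the second are tori $\HH^m/\Lambda$.
\end{lem}

\begin{proof}
Let $N$ be a fibre. By Theorem \ref{BB}, $\pi_1(N)$ has a characteristic free Abelian subgroup $\Lambda$ of finite index, whose rank is the dimension of the flat factor. The group $\pi_1(M)$ acts on $\pi_1(N)$, extending conjugation, and hence on $\Lambda$. Pass to the cover of $M$ defined by the kernel of the action on $\Lambda/3\Lambda$, and to the Stein factorization of its map to $B$. Now $\pi_1(N)$ acts on $\Lambda$ through a finite subgroup of a torsion-free congruence subgroup, so it acts trivially. Thus $b_1(N)=\operatorname{rank}\Lambda$.

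The parallel $1$-forms of each fibre therefore span its flat factor. Integrating them gives the Albanese map, a fibration onto a torus whose fibres are hyperk\"ahler with finite fundamental group. This is the same map for $I$, $J$ and $K$. Let $A$ be the space of all Albanese fibres. The fibrewise holomorphic $1$-forms make up a holomorphic vector bundle over $B$, so $M\to A$ is the relative Albanese map, a holomorphic submersion, for each of $I,J,K$. The three complex structures on $A$ inherit the quaternionic relations.
\end{proof}

\begin{prop}\label{fin}
Let $\pi\colon M\to B$ be a hypercomplex fibration whose fibres are hyperk\"ahler with finite fundamental group. If $M$ has an HKT form $\Omega$, then $V=\ker d\pi$ has a parallel hyperhermitian metric and $B$ admits an HKT metric.
\end{prop}

\begin{proof}
Suppose first that the fibres $N_x$ are simply connected and irreducible. Since they are K\"ahler, $\pi_*\Omega^2_{M/B}$ is a holomorphic line subbundle of $R^2\pi_*\R\otimes\mathcal O_B$, and $R^2\pi_*\mathcal O_M$ is a holomorphic quotient line bundle. The flat form $q$ of Theorem \ref{BB} puts these two line bundles in holomorphic duality.

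The $(0,2)$-form $\bar\Omega$ is $\bar\partial$-closed, so it defines a holomorphic section $s$ of $R^2\pi_*\mathcal O_M$. Let $\sigma_x$ be the $(2,0)$-form of a hyperk\"ahler metric on $N_x$, and let $4m=\dim N_x$. Then $s(x)=c_x[\bar\sigma_x]$, where
\[
c_x=\frac{\int_{N_x}\bar\Omega\wedge\bar\sigma_x^{m-1}\wedge\sigma_x^m}{\int_{N_x}\bar\sigma_x^{m}\wedge\sigma_x^m}>0 .
\]
Hence the equation $q(\sigma,s)=1$ defines a holomorphic section $\sigma$ of $\pi_*\Omega^2_{M/B}$, which on $N_x$ is a positive multiple of $\sigma_x$. So $\sigma=\Omega_h$ for a hyperhermitian metric $h$ on $V$, and $\nabla^{0,1}\sigma=\bar\partial\sigma=0$ on $M$. By \eqref{par}, $h$ is parallel.

In general, take a small ball $U\subset B$ and replace $\pi^{-1}(U)$ by its universal cover. The fibres become products of simply connected irreducible manifolds. These have $H^0(T)=H^1(\mathcal O)=0$, so small deformations of the product are products, and the family is a fibre product of families of irreducible manifolds. Accordingly $s=\sum s_j$, and the construction above, applied to each factor, gives $\sigma=\sum\sigma_j$. This form is canonical, so it is invariant under deck transformations and glues over $B$. Again $\sigma=\Omega_h$ with $h$ parallel.

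Finally, extend $\bar\sigma^m$ to a $(0,2m)$-form $\Xi$ on $M$ and consider the fibre integral
\[
\Omega_B=\pi_*(\Omega^{m+1}\wedge\Xi)\in\Lambda^{2,0}(B).
\]
Only the part of $\partial\Xi$ whose $2m$ arguments of type $(0,1)$ are vertical contributes to $\partial\Omega_B$. It vanishes because $\sigma$ is holomorphic, so $\partial\Omega_B=0$. If $\tilde Z$ denotes the lift of $Z$ orthogonal to $V$ for the HKT metric, then
\[
\Omega_B(Z,W)=(m+1)\int_{N_x}\Omega(\tilde Z,\tilde W)\,\Omega^m\wedge\bar\sigma^m .
\]
This is a positive average of $(2,0)$-forms of hyperhermitian metrics on $T_xB$. So $\Omega_B$ is an HKT form.
\end{proof}

\section{Torus fibrations}\label{tori}

In this section $\pi\colon M\to B$ is a hypercomplex fibration whose fibres $N_x$ are tori $\HH^m/\Lambda_x$, and $g$ is an HKT metric on $M$.

Let $E\to B$ be the bundle with fibres $H_1(N_x,\R)$, and $d$ its flat connection. Identifying $E_x$ with the translation vector fields on $N_x$, we have $V=\pi^*E$, and $I,J,K$ act on $E$. They need not be $d$-parallel.

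Local flat sections of $E$ generate, locally over $B$, a torus action by fibrewise translations. This action preserves $I$. Indeed, a holomorphic family of complex tori is locally the quotient of a holomorphic vector bundle by a lattice of holomorphic sections, and we are translating by constant real combinations of those sections. For the same reason the action preserves $J$ and $K$. The local actions differ by automorphisms of the torus, so the average of $g$ is globally defined, and it is HKT. From now on $g$ is invariant, and so it induces a metric on $E$.

For a vector field $X$ on $B$, let $\tilde X$ be its lift orthogonal to $V$. It is invariant, and $\widetilde{LX}=L\tilde X$. Put $\Omega_B(Z,W)=\Omega(\tilde Z,\tilde W)$. Since $\Omega$ pairs vertical and horizontal vectors trivially, $\partial\Omega_B$ is the horizontal part of $\partial\Omega$. Therefore
\begin{equation}\label{baseHKT}
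\text{$B$ admits an HKT metric.}
\end{equation}

Define $R_X\in\operatorname{End}E$ by $R_Xv=\nabla_v\tilde X$. As $\nabla$ is torsion-free and $[\tilde X,v]=d_Xv$, the Obata connection of $V$ is the pull-back of $d+R$. Moreover $R_{LX}=LR_X$.

Every real endomorphism $T$ of $E$ is uniquely a sum $T^0+IT^1+JT^2+KT^3$ with each $T^\mu$ commuting with $I,J,K$, and $T^0=\frac14\sum_LL^{-1}TL$. Set $r_X=(R_X)^0$. The relation $R_{LX}=LR_X$ then gives
\[
R_X=r_X-Ir_{IX}-Jr_{JX}-Kr_{KX}.
\]
We introduce a third connection on $E$:
\[
D=d+R-2r=d+A,\qquad A_X=-r_X-Ir_{IX}-Jr_{JX}-Kr_{KX}.
\]

\begin{lem}\label{D}
The connection $D$ preserves $I,J,K$ and $g$, and $A_{LX}=-A_XL$ for $L=I,J,K$.
\end{lem}

\begin{proof}
The connection $d+R$ preserves $I,J,K$ and $r$ commutes with them, so $D$ preserves them too. Next,
\[
A_{IX}=-r_{IX}+Ir_X+Jr_{KX}-Kr_{JX}=-A_XI,
\]
and cyclically for $J$ and $K$.

Let $Z$ be a $(1,0)$-field on $B$ and let $v,w$ be $(1,0)$-sections of $E$. The vector $R_Zv=\nabla_v\tilde Z$ has type $(1,0)$, whereas $Jr_{JZ}v$ and $Kr_{KZ}v$ have type $(0,1)$. Hence $R_Zv=r_Zv-Ir_{IZ}v=2r_Zv$. Since $\Omega(\cdot,\tilde Z)$ vanishes on the parallel bundle $V$, we get
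\begin{align*}
0=\partial\Omega(\tilde Z,v,w)&=(\nabla_{\tilde Z}\Omega)(v,w)+(\nabla_v\Omega)(w,\tilde Z)+(\nabla_w\Omega)(\tilde Z,v)\\
&=(\nabla_{\tilde Z}\Omega)(v,w)+\Omega(R_Zv,w)+\Omega(v,R_Zw)=(D_Z\Omega)(v,w).
\end{align*}
By \eqref{par}, $Dg=0$.
\end{proof}

Let $I,J,K$ act on $E^*$ by $L\beta=\beta\circ L^{-1}$. Fix a hyperhermitian metric on $B$, and define $\Box_X$ and $\Delta$ on sections of $E^*$ using $D$ and the Obata connection of $B$.

\begin{lem}\label{harm}
Let $\beta$ be a local $d$-flat section of $E^*$. Then
\begin{equation}\label{Hlin}
D_{LX}\beta=L\,D_X\beta,\qquad \Delta\beta=0.
\end{equation}
If $\beta=(\beta_1,\beta_2)$ is a non-zero pair of such sections and $f=|\beta_1|^2+|\beta_2|^2$, then
\begin{equation}\label{logsub}
\Delta\log f\ge |D\beta|^2/f .
\end{equation}
\end{lem}

\begin{proof}
We have $D_X\beta=-\beta\circ A_X$, so the first identity follows from Lemma \ref{D}. It implies that $\beta^+=\beta-iI\beta$ satisfies
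\[
D_{X+iIX}\beta^+=(1-iI)(1+iI)D_X\beta=0 .
\]
These sections span the $i$-eigenbundle of $I$, so the $(0,2)$-part of the curvature $\mathcal F$ of $D$ vanishes on that bundle. Since $\mathcal F$ commutes with $J$ and is real, it has type $(1,1)$. The same holds with respect to $J$ and $K$. In particular $\mathcal F(X,IX)+\mathcal F(JX,KX)=0$. For $Z=X-iIX$,
\[
0=D^2_{Z,\bar Z}\beta^+=\bigl(D^2_{X,X}+D^2_{IX,IX}+i\mathcal F(X,IX)\bigr)\beta^+ .
\]
Adding the same identity for $JX$ gives $\Box_X\beta^+=0$, and so $\Delta\beta=0$.

It follows that $\Delta f=2|D\beta|^2$. The four vectors $LD_X\beta$ are orthogonal and of equal length, hence
\[
\sum_Ldf(LX)^2=4\sum_L\langle LD_X\beta,\beta\rangle^2\le 4f|D_X\beta|^2=f\sum_L|D_{LX}\beta|^2 .
\]
Thus $|df|^2\le f|D\beta|^2$, which gives \eqref{logsub}.
\end{proof}

The next argument is modelled on the proof of Griffiths' theorem of the fixed part \cite{Gr}. There is no polarization here, and the metric connection $D$ takes its place.

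\begin{prop}\label{tor}
If $\pi_1(B)$ is virtually nilpotent, then, after pulling back to a finite cover of $B$, the monodromy of $d$ is unipotent, $\pi_1(M)$ is nilpotent and $V$ has a unitary flag.
\end{prop}

\begin{proof}
Pass to a finite cover on which $\pi_1(B)$ is nilpotent and the monodromy group has connected Zariski closure. The complexified monodromy representation of $E^*$ is then a direct sum of generalized eigenspaces, with characters $\chi_j$ and dimensions $m_j$. Each contains a common eigenvector. Its real and imaginary parts form a pair $\beta_j$ of flat sections on the universal cover, and $f_j=|\beta_j|^2>0$ is multiplied by $|\chi_j|^2$ under deck transformations.

The monodromy preserves a lattice, so $\prod_j|\chi_j|^{m_j}=1$. Hence $\sum_jm_j\log f_j$ is a function on $B$. By \eqref{logsub} and the strong maximum principle it is constant, and $D\beta_j=0$ for every $j$. So $f_j$ is constant and $|\chi_j|=1$. By Kronecker's theorem, the eigenvalues of an integer matrix are roots of unity if they all have modulus one. Thus the $\chi_j$ have finite order, and on a further finite cover the monodromy is unipotent. Then $\pi_1(M)$ is an extension of the nilpotent group $\pi_1(B)$ by an Abelian group on which it acts unipotently, so it is nilpotent.

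Choose a $d$-flat filtration $0=\mathcal K_0\subset\dots\subset\mathcal K_l=E^*$ with trivial monodromy on the quotients. We claim that each $\mathcal K_j$ is $D$-parallel and that
\begin{equation}\label{lower}
\beta\circ A_X\in\mathcal K_{j-1}\quad\text{for all }\beta\in\mathcal K_j .
\end{equation}
Assume $\mathcal K_{j-1}$ is $D$-parallel, and let $\beta$ be a flat section of $\mathcal K_j$ on the universal cover. Its component $\beta^\perp$ orthogonal to $\mathcal K_{j-1}$ descends to $B$. The orthogonal projection is $D$-parallel, so $\Delta\beta^\perp=0$ and $\Delta|\beta^\perp|^2=2|D\beta^\perp|^2$. The maximum principle gives $D\beta^\perp=0$, that is, $D_X\beta=-\beta\circ A_X\in\mathcal K_{j-1}$. This proves the claim.

The bundles $\mathcal K_j$ need not be quaternionic, so put $\mathcal K'_j=\bigcap_LL\mathcal K_j$. These are $D$-parallel quaternionic subbundles, with $\mathcal K'_0=0$ and $\mathcal K'_l=E^*$. By \eqref{Hlin} and \eqref{lower}, we even have $\beta\circ A_X\in\mathcal K'_{j-1}$ for $\beta\in\mathcal K_j$. Since $r_X=-\frac14\sum_LL^{-1}A_XL$, it follows that $\beta\circ r_X\in\mathcal K'_{j-1}$ for $\beta\in\mathcal K'_j$. Hence $d+R=D+2r$ preserves each $\mathcal K'_j$ and agrees with the metric connection $D$ on the quotients. The annihilators of the $\mathcal K'_j$ pull back to a unitary flag of $V$.
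\end{proof}

\section{$C^0$-estimate for the Laplacian}\label{Laplacian}

We begin with identities valid for any HKT metric $G$. They contain no curvature terms, although $\nabla$ need not be flat or metric. Inequality \eqref{sharp} is a form of \cite[Proposition 3.1]{Al} and of its extension in \cite[Section 3]{GV3}. Put
\[
Q(Y)=\sum_L|\nabla_{LY}G|_G^2,
\]
and let $\{e_a\}$ be a $G$-orthonormal basis.

\begin{lem}\label{ids}
For all real vectors $X,Y,W$, and a universal constant $C$,
\begin{gather}
(\Box_XG)(Y,Y)=(\Box_YG)(X,X),\label{sym}\\
\sum_a(\nabla_{e_a}G)(Y,Y)^2\le\tfrac12\,G(Y,Y)\,Q(Y),\label{sharp}\\
\sum_a(\nabla_{e_a}G)(Y,W)^2\le C\bigl(G(Y,Y)\,Q(W)+G(W,W)\,Q(Y)\bigr).\label{mixed}
\end{gather}
\end{lem}

\begin{proof}
Write $\Omega=\Omega_G$, let $x,y,z,w$ be $(1,0)$-vectors and let $\mathfrak S$ denote cyclic summation. The equation $\partial\Omega=0$ and its conjugate, rewritten by means of $\bar\Omega=\Omega(J\cdot,J\cdot)$, are
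\begin{equation}\label{cyc}
\mathfrak S_{x,z,w}(\nabla_x\Omega)(z,w)=0,\qquad \mathfrak S_{y,z,w}(\nabla_{Jy}\Omega)(z,w)=0 .
\end{equation}
Let $P(x,y,z,w)=(\nabla^2_{x,Jy}\Omega)(z,w)$. By \eqref{cyc}, $\mathfrak S_{y,z,w}P=0$.

Let $\mathcal R$ be the curvature of $\nabla$. The $(1,0)$-part of the first Bianchi identity says that $\mathcal R(x,Jy)z$ is symmetric in $x$ and $z$. Therefore
\[
P(x,y,z,w)-(\nabla^2_{Jy,x}\Omega)(z,w)=\Omega(\mathcal R(x,Jy)w,z)-\Omega(\mathcal R(x,Jy)z,w)
\]
has zero cyclic sum in $x,z,w$. Using \eqref{cyc} again, we get $\mathfrak S_{x,z,w}P=0$.

So $T(x,y,z,w)=P(x,y,z,w)-P(y,x,z,w)$ is skew in each pair and satisfies the Bianchi identity. As for a Riemann tensor, $T(x,y,z,w)=T(z,w,x,y)$. Take $x=X-iIX$, $y=J\bar x$, $z=Y-iIY$ and $w=J\bar z$. Then $\Omega_S(z,w)=4S(Y,Y)$ for every $S$, and
\[
\operatorname{Re}T(x,y,z,w)=-\operatorname{Re}\bigl((\nabla^2_{x,\bar x}+\nabla^2_{y,\bar y})\Omega\bigr)(z,w)=-4(\Box_XG)(Y,Y).
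\]
This proves \eqref{sym}.

With the same vectors, the real part of the first identity in \eqref{cyc} reads
\begin{equation}\label{real}
(\nabla_XG)(Y,Y)=\sum_L(\nabla_{LY}G)(LY,X).
\end{equation}
Polarizing in $Y$ gives \eqref{mixed}. For \eqref{sharp} let $G(Y,Y)=1$, set $S_L=\nabla_{LY}G$, and let $S_L^\perp$ be the restriction of $S_L(Y,\cdot)$ to $(\HH Y)^\perp$. Since $S_L$ is invariant under $I,J,K$, we have $|S_L|^2\ge4S_L(Y,Y)^2+8|S_L^\perp|^2$. Applying \eqref{real} for $X\perp\HH Y$, we find
\[
\sum_a(\nabla_{e_a}G)(Y,Y)^2\le\sum_L\bigl(S_L(Y,Y)^2+4|S_L^\perp|^2\bigr)\le\tfrac12Q(Y).\qedhere
\]
\end{proof}

In the next proof, the test function and the treatment of the conformal factor come from \cite{GV3}. The trace is taken in a metric rescaled along the flag, as in the construction of almost flat metrics on nilmanifolds.

\begin{prop}\label{est}
Let $(M,g)$ be a compact HKT manifold and $p\colon M\to B_1\times\dots\times B_s$, $s\geq0$, a submersion commuting with $I,J,K$, where the $B_i$ are compact LCHK manifolds that are not hyperk\"ahler. If $\ker dp$ has a unitary flag, then every solution of \eqref{MA} satisfies $\tr_gg_\phi\le C$, where $C$ depends only on $M,g,p$ and $\|F\|_{C^2}$.
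\end{prop}

\begin{proof}
\emph{The reference metric.} On $B_i$ take the metric $k_i=\rho^{-2}\hat g$ and the $1$-form $\vartheta_i=d\log\rho^2$ given by Theorem \ref{cone}. Since $\nabla\hat g=0$ and $\nabla^2\rho^2=2\hat g$ on the cone,
\[
\nabla_Xk_i^{-1}=\vartheta_i(X)k_i^{-1},\qquad\nabla^2_{X,X}k_i^{-1}=2k_i(X,X)k_i^{-1},\qquad|\vartheta_i|_{k_i}=2 .
\]
We use the same symbols for the pull-backs to $M$.

Choose a quaternionic splitting
\[
TM=V_1\oplus\dots\oplus V_l\oplus W_1\oplus\dots\oplus W_s,
\]
where the sums $V_1\oplus\dots\oplus V_j$ form the flag and $dp$ maps $W_i$ isomorphically onto $TB_i$. Then $\nabla=\nabla^0+N$. Here $\nabla^0$ is the direct sum of connections preserving metrics $h_j$ on $V_j$ and of the Obata connections of the $B_i$, while $N$ maps $V_j$ into $V_1\oplus\dots\oplus V_{j-1}$ and $W_i$ into $\ker dp$. For $0<\delta\le1/2$ set
\[
h=\bigoplus_j\delta^{-2j}h_j\oplus\bigoplus_i\delta^{-2(l+1)}k_i,\qquad H=h^{-1},
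\]
and let $H_i$ be the block of $H$ on $W_i$.

Below, $C$ denotes constants independent of $\delta$ and of the solution, while $C_\delta$ may depend on $\delta$. The endomorphism-valued tensors $N$ and $\nabla^0N$ are strictly triangular. So they are $O(\delta)$ when endomorphisms are measured with $h$ and the other arguments with $g$. Hence
\begin{equation}\label{almost}
\begin{aligned}
\Bigl|\nabla_XH-\sum_i\vartheta_i(X)H_i\Bigr|_h&\le C\delta|X|_g,\\
\Bigl|\nabla^2_{X,X}H-2\sum_ik_i(X,X)H_i\Bigr|_h&\le C\delta|X|_g^2 .
\end{aligned}
\end{equation}

\emph{The differential inequality.} Let $G=g_\phi$, $\lambda=\tr_hG$ and $\tau=\tr_Gg$. Fix an $h$-orthonormal basis $\{u\}$ adapted to the splitting, so that $\lambda=\sum_uG(u,u)$, and put $Q=\sum_uQ(u)$. Let $\lambda_i$ and $Q_i$ be the corresponding sums over $u\in W_i$. We estimate the three terms of
\[
\Delta_G\lambda=\langle H,\Delta_GG\rangle+2\sum_a\langle\nabla_{e_a}H,\nabla_{e_a}G\rangle+\langle\Delta_GH,G\rangle .
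\]

Equation \eqref{MA} says $\log\det_gG=4(F+b)$. Applying $\Box_Y$ gives
\[
\tr_G\Box_YG-Q(Y)=4\Box_YF+\tr_g\Box_Yg-\sum_L|\nabla_{LY}g|_g^2\ge-C|Y|_g^2 .
\]
By \eqref{sym}, $(\Delta_GG)(Y,Y)=\frac14\tr_G\Box_YG$. So
\begin{equation}\label{t1}
\langle H,\Delta_GG\rangle\ge\tfrac14Q-C_\delta .
\end{equation}

From \eqref{almost}, \eqref{sharp}, \eqref{mixed} and the Cauchy-Schwarz inequality,
\begin{equation}\label{t2}
\begin{aligned}
2\sum_a\langle\nabla_{e_a}H,\nabla_{e_a}G\rangle&\ge-\sum_i\bigl(2|\vartheta_i|_G^2\lambda_iQ_i\bigr)^{1/2}-C\delta(\tau\lambda Q)^{1/2}\\
&\ge-\frac{1-\delta}4Q-\frac2{1-\delta}\sum_i|\vartheta_i|_G^2\lambda_i-\frac\delta4Q-C\delta\tau\lambda .
\end{aligned}
\end{equation}

The second inequality in \eqref{almost} gives
\begin{equation}\label{t3}
\langle\Delta_GH,G\rangle\ge2\sum_i(\tr_Gk_i)\lambda_i-C\delta\tau\lambda .
\end{equation}

The four forms $\vartheta_i\circ L$ are $k_i$-orthogonal of length $2$, so $\sum_L(\vartheta_i\circ L)^2\le4k_i$. Taking the $G$-trace yields $|\vartheta_i|_G^2\le\tr_Gk_i\le C\tau$. Adding \eqref{t1}, \eqref{t2} and \eqref{t3}, we obtain
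\begin{equation}\label{key}
\Delta_G\lambda\ge-C_\delta-C_1\delta\,\tau\lambda ,
\end{equation}
with $C_1$ independent of $\delta$.

\emph{The maximum principle.} Let $\psi=c\phi-\min(c\phi)+1$, with $c$ as in \eqref{hess}. Then $\Delta_G\psi=n-\tau/4$, and $1\le\psi\le C_0$ by Theorem \ref{red}. Fix $\delta$ so that $C_0C_1\delta\le1/8$. At a maximum point of $\lambda/\psi$ we have $\Delta_G\lambda\le(\lambda/\psi)\Delta_G\psi$. There, \eqref{key} gives
\[
\frac\tau4\le n+\frac{C_0C_\delta}\lambda+\frac\tau8 .
\]
Since $\det_gG$ is bounded above and below, the arithmetic-geometric mean inequality bounds $\lambda$ away from zero. So $\tau$ is bounded at this point, and then the upper bound on $\det_gG$ bounds $\lambda$ there. Hence $\lambda/\psi$, and with it $\tr_gG$, is bounded on $M$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{rigid}}\label{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
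An HKT metric on a finite cover gives one on the base, by summing over the sheets. So we may pass to finite covers and factor $\pi$ as $M\to A\to B$ as in Lemma \ref{split}. By Proposition \ref{fin}, $A$ is HKT, and by \eqref{baseHKT} so is $B$. This proves (i).

Let $\pi_1(B)$ be virtually nilpotent. By Proposition \ref{tor} so is $\pi_1(A)$. The kernel of $\pi_1(M)\to\pi_1(A)$ is finite, so its centralizer has finite index and is a central extension of a virtually nilpotent group. Thus $\pi_1(M)$ is virtually nilpotent. The vertical bundle of $M\to A$ is a parallel subbundle of $\ker d\pi$, with a parallel metric by Proposition \ref{fin}. The quotient is the pull-back of the vertical bundle of $A\to B$, which has a unitary flag on a finite cover by Proposition \ref{tor}. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Applying Theorem \ref{rigid}(i) from the top of the tower down, we see that every $M_j$ is HKT. The group $\pi_1(M_0)$ is virtually Abelian. So we can apply Theorem \ref{rigid}(ii) from the bottom up: the vertical bundle of each $M_j\to M_{j-1}$ has a unitary flag on a finite cover of $M_j$.

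Let $M'$ be a finite cover of $M$ to which all these flags pull back. Let $p$ be the projection of $M'$ onto the product of the non-hyperk\"ahler factors of $M_0$. The bundle $\ker dp$ has a parallel filtration whose quotients are pull-backs of the vertical bundles above and of the tangent bundles of the hyperk\"ahler factors of $M_0$. So it has a unitary flag. Solutions of \eqref{MA} with data $tF$ lift to $M'$, where Proposition \ref{est} bounds $\tr_gg_\phi$ uniformly in $t\in[0,1]$. Theorem \ref{red} now gives a solution on $M$.

If $M_0$ is a point, then $TM'$ has a unitary flag, so the holonomy of $M'$ acts trivially on $\Lambda^{2n,0}$. The holonomy of $M$ therefore acts on this line through a finite group. As $\mathrm{GL}(n,\HH)$ acts on it by positive scalars, that group is trivial. Thus there is a parallel, hence holomorphic, volume form $\Theta=\mathrm e^F\Omega^n$ with $F$ real. Solving \eqref{MA} for this $F$ gives an HKT form whose top power is parallel. Such a form is balanced by \cite{V2}.
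\end{proof}

\section{Further developments}\label{further}

Let $\Gamma\backslash N$ be a nilmanifold with an Abelian hypercomplex structure, so that $[LX,LY]=[X,Y]$ for $L=I,J,K$. Its invariant hyperhermitian metrics are HKT. The centre of $N$ is rational and quaternionic, and the quotient again has an Abelian hypercomplex structure. Hence $\Gamma\backslash N$ is a tower of hypercomplex torus fibrations over a point, and Theorem \ref{main} applies. By \cite{BDV}, this covers every nilmanifold with an invariant HKT structure. The theorem also covers the HKT torus bundles over hyperk\"ahler manifolds obtained by twisting \cite{Sw}.

The flag in Theorem \ref{rigid} is needed because the fibrations can be far from principal. Give $\HH^3$ the bracket
\[
[(w,u,z),(w',u',z')]=(0,\,0,\,\langle w,u'\rangle-\langle w',u\rangle).
\]
The standard hypercomplex structure is Abelian. Projecting to $w$ makes the resulting HKT nilmanifold a hypercomplex $T^8$-fibration over $T^4$, with infinite monodromy $(u,z)\mapsto(u,z+\langle w,u\rangle)$.

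On the other hand, a hyperbolic matrix in $\mathrm{SL}(2,\Z)$, acting on $\HH^2$, defines a flat hypercomplex $T^8$-fibration over $T^4$. The fundamental group of its total space is not virtually nilpotent. So Theorem \ref{rigid}(ii) fails without the HKT assumption.

Proposition \ref{est} with $s=0$ shows what would suffice for the full conjecture: that the tangent bundle of every compact HKT manifold with trivial canonical bundle has a unitary flag on a finite cover. We have proved this only for the fibrations above, where the Hodge theory of the compact fibres is available. In particular, our argument says nothing about a hypothetical compact HKT manifold with Obata holonomy $\mathrm{SL}(n,\HH)$.

\end{document}
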